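# A subgroup theorem for filling functions below the top dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanlon and Martínez-Pedroza proved that $FV_H^{n+1}\preceq FV_G^{n+1}$ when $G$ has a finite $(n+1)$-dimensional $K(G,1)$ and $H\le G$ is of type $F_{n+1}$. Later generalisations keep the assumption that $G$ has dimension $n+1$. We prove the inequality, over any normed ring $R$, for groups of dimension $n+2$ under a condition on $H^{n+2}(G;RG)$. The condition holds for all Poincaré duality groups and all aspherical pseudomanifold groups of that dimension. As a consequence, finitely presented subgroups are hyperbolic in several families of 3-dimensional hyperbolic groups. We also prove the homotopical inequality $\delta_H^n\preceq\delta_G^n$ for all $n\ge2$, which settles the case $n=2$ of a question of Hanlon and Martínez-Pedroza.

## 1. Introduction

Throughout, $n\ge1$ and $R$ is a normed ring. The function $FV_G^{n+1}$ measures the cost of filling $n$-cycles by $(n+1)$-chains with coefficients in $R$. Definitions are in Section 2.

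### Previous results

Extending work of Gersten for $n=1$ (see [Ge1]), Hanlon and Martínez-Pedroza [HM] proved that $FV_H^{n+1}\preceq FV_G^{n+1}$ over $\mathbb Z$ if $G$ has a finite $(n+1)$-dimensional $K(G,1)$ and $H\le G$ is of type $F_{n+1}$. Arora and Martínez-Pedroza [AM] gave a rational version. The strongest versions I know of are the following.

* Bader, Kropholler and Vankov [BKV] proved the inequality over any normed ring $R$, for $G$ of type $FP_{n+1}(R)$ with $\operatorname{cd}_RG=n+1$ and $H\le G$ of type $FP_{n+1}(R)$.
* Kropholler and Pengitore [KP] proved it over $\mathbb Z$, under the finiteness and dimension hypotheses of [HM], when $H$ merely embeds coarsely in $G$.
* The homotopical inequality $\delta^n_H\preceq\delta^n_G$ holds under the hypotheses of [HM] for $n\ge3$. The cases $n=1,2$ are posed as a question in [HM, Remark 1.8].

All these results concern the top dimension of $G$. One degree lower the inequality is false in general, by an example of Brady [Bra]. Positive results in that degree were known for special pairs. For instance, Gersten [Ge2] showed that finitely generated abelian subgroups of compact 3-manifold groups have undistorted area, and Bennett [Be] studied the volume distortion of $\mathbb Z^k$ in $\mathbb Z^k\rtimes\mathbb Z$.

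### New results

Let $r\ge1$ and let $T$ be a finite set. For $t\in T$ choose $g_t\in G$ and $A_t\in GL_r(R)$. Assume that the entries of all matrices in the group $\langle A_t:t\in T\rangle$ have uniformly bounded norm. Viewing $RG^r$ as column vectors, we call the right $RG$-module
$$E=RG^r\Big/\sum_{t\in T}(I-A_tg_t)\,RG^r$$
an **elementary module with group** $S=\langle g_t:t\in T\rangle$. The basic example is the signed permutation module $R_\chi\otimes_{RS}RG$, where $S$ is finitely generated and $\chi\colon S\to\{\pm1\}$ is a character.

**Theorem A.** *Let $G$ be of type $FP(R)$ with $\operatorname{cd}_RG\le n+2$, and put $D=H^{n+2}(G;RG)$. Let $H\le G$ be of type $FP_{n+1}(R)$. Assume one of the following.*

*(a) $D$ is a direct summand of a finite direct sum of elementary modules.*

*(b) $D$ is a quotient of a finite direct sum of elementary modules, each of whose groups has only finitely many finite orbits on $H\backslash G$.*

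*Then $H$ is undistorted in $G$ in degree $n+1$, and*
$$FV_H^{n+1}\preceq FV_G^{n+1}.$$
*Moreover, $H$ is of type $FP(R)$.*

The theorems of [HM] and [BKV] are the case $D=0$. Here are cases in which $D$ need not vanish.

**Corollary B.** *The hypotheses of Theorem A hold for every subgroup $H\le G$ of type $FP_{n+1}(R)$ in each of the following cases.*

1. *$G$ is a Poincaré duality group of dimension $n+2$ over $\mathbb Z$, for example the fundamental group of a closed aspherical $(n+2)$-manifold.*
2. *(Pseudomanifolds.) $G$ acts cocompactly, freely permuting the cells, on a contractible regular cell complex of dimension $n+2$ in which every $(n+1)$-cell is a face of at most two $(n+2)$-cells.*
3. *(Branched manifolds.) $G=\pi_1X$, where the connected complex $X$ is obtained from a finite complex of dimension at most $n+1$ with aspherical components by attaching, along their boundaries, compact connected aspherical triangulated $(n+2)$-manifolds $M_1,\dots,M_k$. Each component of $\partial M_j$ is assumed to be aspherical, to be $\pi_1$-injective in $M_j$ with image of infinite index, and to be attached by a $\pi_1$-injective cellular map.*
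4. *$R$ is a field with the discrete norm, $G$ is of type $FP(R)$ with $\operatorname{cd}_RG\le n+2$, and $\dim_RH^{n+2}(G;RG)<\infty$.*

*They also hold for a subgroup $H$ of type $FP_{n+1}(R)$ in the following case.*

5. *$G$ is of type $FP(R)$ with $\operatorname{cd}_RG\le n+2$, and $G$ has a normal Poincaré duality subgroup $\Pi$ with $[\Pi:\Pi\cap H]=\infty$.*

Gersten [Ge1] proved that finitely presented subgroups of hyperbolic groups of cohomological dimension 2 are hyperbolic, and [BKV] extends this to dimension 2 over any ring. We obtain extensions to dimension 3.

**Corollary C.** *Let $G$ be a hyperbolic group satisfying one of the following.*

1. *$\dim\partial G\le2$ and the Čech cohomology $\check H^2(\partial G;\mathbb Q)$ is finite-dimensional.*
2. *A finite-index subgroup of $G$ is as in Corollary B(2) or B(3), with $n=1$.*
3. *$G$ has a normal closed orientable surface subgroup of genus at least 2 with free quotient.*

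*Then every subgroup of type $FP_2(\mathbb Q)$, and in particular every finitely presented subgroup, is hyperbolic.*

Case 1 includes all hyperbolic groups whose boundary is the Pontryagin sphere, such as the non-cubulable groups of Manning and Ruffoni [MR]. Case 2 includes all hyperbolic Coxeter groups whose nerve is a surface, by their action on the Davis complex. Two special cases have other proofs. For $\partial G=S^2$ one can use the recently announced proof of Cannon's conjecture [OAI], and finitely presented subgroups of 7-systolic groups are covered by [HM2].

**Theorem D.** *Let $n\ge2$. Let $H\le G$ be groups of type $F_{n+1}$ satisfying the hypotheses of Theorem A for $\mathbb Z$ with its usual norm. Then $\delta_H^n\preceq\delta_G^n$.*

In particular, $\delta_H^2\preceq\delta_G^2$ whenever $G$ has a finite 3-dimensional $K(G,1)$ and $H$ is of type $F_3$. This answers the case $n=2$ of the question in [HM]. The case $n=1$ is not settled here.

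Corollary B is false for coarse embeddings (Section 9). In the top dimension, however, the filling inequalities of [BKV] and [KP] have a common generalisation, which we record.

**Proposition E.** *Let $G$ be of type $FP(R)$ with $\operatorname{cd}_RG\le n+1$. If a group $H$ of type $FP_{n+1}(R)$ embeds coarsely in $G$, then $FV_H^{n+1}\preceq FV_G^{n+1}$.*

### Method

As in [Ge1] and [HM], we look for a bounded retraction from the $n$-cycles of $G$ to those of $H$. Those proofs use that the cycle module of $G$ is projective, which fails in dimension $n+2$.

Suppose that $G$ acts freely and cocompactly on a contractible $(n+2)$-manifold $X$. An $H$-equivariant homomorphism on the $n$-cycles of $X$ is a flow, with local coefficients, on the dual graph of $H\backslash X$. Truncating the flow to a finite subgraph makes it bounded but violates conservation at finitely many vertices. We carry these errors to infinity along rays, and their norms stay bounded on the way. This is a quantitative form of the classical reason why an open manifold has no top cohomology; compare Strebel [St]. The transpose of Auslander and Bridger [AB] converts the argument into a condition on $D$.

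## 2. Conventions

Following [BKV], a *normed ring* is a ring with $1\ne0$ and a function $|\cdot|\colon R\to[0,\infty)$ that vanishes exactly at $0$, is subadditive, and is submultiplicative. The *discrete norm* takes the value 1 on all nonzero elements. Based free $RG$-modules carry the $\ell^1$-norm, also written $|\cdot|$. Modules are left modules unless stated otherwise.

An $RG$-module $M$ with generators $m_1,\dots,m_k$ has the filling seminorm
$$\|m\|=\inf\Big\{\sum_j|a_j| : m=\sum_ja_jm_j,\ a_j\in RG\Big\}.$$
It is subadditive and $G$-invariant, and $\|am\|\le|a|\,\|m\|$ for $a\in RG$.

Let $\alpha$ be an $R$-linear map from $M$ to a finitely generated module over $RG'$, for any group $G'$. We call $\alpha$ *bounded* if $\|\alpha m\|\le C\|m\|$ for some $C$ and all $m$. Expanding $m$ in the elements $gm_j$ gives the following criterion.

$(*)$ *If $\sup_{g,j}\|\alpha(gm_j)\|<\infty$, then $\alpha$ is bounded.*

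In particular, every $RG$-homomorphism between finitely generated $RG$-modules is bounded. Boundedness is therefore independent of the choice of generators.

Let $G$ be of type $FP_{n+1}(R)$. Let $F_*\to R$ be a projective resolution that is finitely generated, free and based in degrees at most $n+1$. The module $Z_n(F)=\ker\partial_n=\operatorname{im}\partial_{n+1}$ has the filling seminorm $\operatorname{Fill}_G(z)=\inf\{|c|:\partial c=z\}$. Put
$$FV_G^{n+1}(\ell)=\sup\{\operatorname{Fill}_G(z):z\in Z_n(F),\ |z|\le\ell\}\in[0,\infty].$$
Write $f\preceq g$ if $f(\ell)\le Cg(C\ell+C)+C\ell+C$ for some $C$ and all $\ell$. Up to the associated equivalence, $FV_G^{n+1}$ does not depend on $F$ [HM, BKV].

Let $H\le G$ be of type $FP_{n+1}(R)$, with such a resolution $P_*$. Let $i\colon P_*\to F_*$ be an $RH$-chain map over the identity of $R$. We say that $H$ is **undistorted in degree $n+1$** if for every choice of $P,F,i$ there is a constant $C$ such that
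$$\operatorname{Fill}_H(z)\le C\operatorname{Fill}_G(iz)+C|z|\qquad\text{for all }z\in Z_n(P).\tag{1}$$
The map $i\colon P_n\to F_n$ is bounded by $(*)$. Hence (1) implies $FV_H^{n+1}\preceq FV_G^{n+1}$.

We use standard facts about resolutions and duality groups from [Bro, Chapter VIII]. Recall also that groups of type $FP_1(R)$ are finitely generated.

## 3. Tame modules

Fix $H\le G$. Call a finitely generated $RG$-module $M$ **tame** if for every finite subset $\Phi\subset M$ there are a finitely presented $RH$-module $N$ and $RH$-homomorphisms
$$M\xrightarrow{\ \alpha\ }N\xrightarrow{\ \beta\ }M$$
such that $\alpha$ is bounded and $\beta\alpha$ fixes $\Phi$ pointwise. Here $M$ carries its filling seminorm over $RG$, and $N$ carries its filling seminorm over $RH$.

**Lemma 3.1.** *The module $RG$ is tame. Finite direct sums and direct summands of tame modules are tame.*

*Proof.* A finite subset of $RG$ is supported on finitely many cosets $Hg$. Let $N$ be the sum of the corresponding modules $RHg$, let $\alpha$ be the coordinate projection, and let $\beta$ be the inclusion.

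For a direct sum, take direct sums of the maps. For a direct summand, compose $\alpha$ with the inclusion of the summand, which is bounded, and compose $\beta$ with the projection onto it. ∎

**Proposition 3.2.** *Let $G$ and $H$ be of type $FP_{n+1}(R)$, and let $P,F,i$ be as in Section 2. If $Z_n(F)$ is tame, then (1) holds and $H$ is of type $FP_{n+2}(R)$.*

*Proof.* Both $P$ and $F$ are projective resolutions over $RH$. So there are an $RH$-chain map $p\colon F\to P$ and an $RH$-homotopy $s$ with $\mathrm{id}-pi=\partial s+s\partial$.

Let $\Phi$ be the image under $i$ of a finite generating set of $Z_n(P)$, and choose $N,\alpha,\beta$ for $\Phi$. Then $\beta\alpha i=i$ on $Z_n(P)$. Hence
$$z=(p\beta)(\alpha iz)+(\partial s)(z)\qquad\text{for all }z\in Z_n(P).\tag{2}$$
The maps $p\beta\colon N\to Z_n(P)$ and $\partial s\colon P_n\to Z_n(P)$ are homomorphisms of finitely generated $RH$-modules, so they are bounded. Since $\alpha$ is bounded, (2) gives (1).

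Equation (2) also factors the identity of $Z_n(P)$ through the finitely presented module $N\oplus P_n$. So $Z_n(P)$ is finitely presented, and the kernel of $P_{n+1}\to Z_n(P)$ is finitely generated. ∎

## 4. Sending errors to infinity along rays

Let $E_1,\dots,E_k$ be elementary modules. Denote their sizes by $r_j$, their index sets by $T_j$ (taken disjoint), and their groups by $S_j$. Let $v_j$ be the $r_j\times r_j|T_j|$ matrix formed by placing the blocks $I-A_tg_t$, $t\in T_j$, side by side. Consider a $p\times q$ matrix over $RG$ of the form
$$v=\big(\operatorname{diag}(v_1,\dots,v_k)\ \big|\ v'\big),\tag{3}$$
where $v'$ is arbitrary. Using row vectors, define the left module $M_v=RG^q/RG^p\,v$.

**Proposition 4.1.** *The module $M_v$ is tame in each of the following cases:*

*(a) $v'$ has no columns;*

*(b) each $S_j$ has only finitely many finite orbits on $H\backslash G$.*

*Proof.* Put $\Lambda=RH$.

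**Step 1: a presentation over $\Lambda$.** Let $\Sigma$ be a set of representatives for $H\backslash G$, so that $RG=\bigoplus_{\sigma\in\Sigma}\Lambda\sigma$. Write
$$\sigma g_t=h(\sigma,t)\,\sigma^t,\qquad h(\sigma,t)\in H,\quad\sigma^t\in\Sigma.$$
For each $t$, the map $\sigma\mapsto\sigma^t$ is a permutation of $\Sigma$.

Define a graph $\Delta$ with vertices $(j,\sigma)$, where $1\le j\le k$ and $\sigma\in\Sigma$. For each $t\in T_j$ it has an edge $(t,\sigma)$ from $(j,\sigma)$ to $(j,\sigma^t)$. Loops and multiple edges are allowed. The graph is locally finite, and its components correspond to the orbits of the groups $S_j$ on $H\backslash G$.

As a $\Lambda$-module, $RG^p$ has one summand $\Lambda^{r_j}\sigma$ for each vertex $(j,\sigma)$. We decompose $L=RG^q$ into based free $\Lambda$-summands, called *slots*, of two kinds.

* The slot of the edge $e=(t,\sigma)$, $t\in T_j$, is $\Lambda^{r_j}\sigma^t$ in the block indexed by $t$. We write $x_e$ for its element $x\sigma^t$.
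* Each column of $v'$ contributes an *extra slot* $\Lambda\sigma$ for each $\sigma\in\Sigma$.

For a vertex $u=(j,\sigma)$, define $\kappa_u\colon\Lambda^{r_j}\to L$ by $\kappa_u(x)=(x\sigma)v$. Then $M_v=L/\sum_u\operatorname{im}\kappa_u$. The component of $\kappa_u(x)$ in the block $t\in T_j$ is
$$x\sigma-xA_th(\sigma,t)\,\sigma^t.$$
The first term lies in the slot of the $t$-edge ending at $u$. The second lies in the slot of the $t$-edge starting at $u$.

Label the terminal half of the edge $(t,\sigma)$ by $I$ and its initial half by $-A_th(\sigma,t)$. Write $B_\eta$ for the label of a half-edge $\eta$, and $e(\eta)$ for its edge. Then
$$\kappa_u(x)=\sum_{\eta\text{ at }u}(xB_\eta)_{e(\eta)}+(\text{terms in extra slots}).\tag{4}$$
All labels on the $j$th part of $\Delta$ lie in the group
$$\Gamma_j=\{\pm Ah: A\in\langle A_t:t\in T_j\rangle,\ h\in H\}\le GL_{r_j}(\Lambda).$$
The entries of the matrices in $\Gamma_j$ have uniformly bounded norm.

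An edge slot is called *incident* to the endpoints of its edge. An extra slot is *incident* to $u$ if $\kappa_u$ has a nonzero component in it. An extra slot $\Lambda\sigma'$ can be incident to $(j,\sigma)$ only if $H\sigma'=H\sigma g$ for some $g$ in the finite support of $v'$. Thus every vertex is incident to finitely many slots, and every slot to finitely many vertices.

**Step 2: truncation.** Let $\Phi\subset M_v$ be finite. Choose lifts of its elements to $L$. They are supported on a finite set $J_0$ of slots. Let $U_0$ be the finite set of vertices incident to $J_0$.

Only finitely many components of $\Delta-U_0$ are adjacent to $U_0$. All the others are components of $\Delta$. Define $U$ as follows.

* In case (a), add to $U_0$ the vertices of those finite components of $\Delta-U_0$ that are adjacent to $U_0$.
* In case (b), add to $U_0$ the vertices of all finite components of $\Delta-U_0$.

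In both cases $U$ is finite. Let $J$ consist of $J_0$ and all slots incident to $U$. Let $W$ be the set of vertices outside $U$ that are incident to $J$. Both $J$ and $W$ are finite.

*Every $w\in W$ lies in an infinite component of $\Delta-U_0$.* In case (b) this holds because $w\notin U$. In case (a) there are no extra slots, so an edge joins $w$ to some $u\in U$. We must have $u\in U_0$, since otherwise $w$ would lie in the component of $u$ in $\Delta-U_0$, and hence in $U$. So the component of $w$ is adjacent to $U_0$ and is not contained in $U$. It is therefore infinite.

Let $L_J$ be the sum of the slots in $J$, and put
$$N=L_J\Big/\sum_{u\in U}\operatorname{im}\kappa_u.$$
This is a finitely presented $\Lambda$-module. The inclusion $L_J\subset L$ induces $\beta\colon N\to M_v$.

Let $\alpha_0\colon L\to N$ be the coordinate projection to $L_J$ followed by the quotient map. For $u\in U$ we have $\alpha_0\kappa_u=0$ by the definition of $N$. For $u\notin U\cup W$ we have $\alpha_0\kappa_u=0$ because no slot in $J$ is incident to $u$. What remains are the finitely many errors
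$$d_w=\alpha_0\kappa_w\qquad(w\in W).$$

**Step 3: correction.** Fix $w\in W$, lying in the $j$th part of $\Delta$. By König's lemma there is a ray in $\Delta-U_0$ with distinct vertices $w=w_0,w_1,w_2,\dots$. Let $e_m$ be its edge between $w_{m-1}$ and $w_m$. Let $B_m^-$ and $B_m^+$ be the labels of $e_m$ at $w_{m-1}$ and at $w_m$. Define $C_m\in\Gamma_j$ by
$$C_1=-(B_1^-)^{-1},\qquad C_{m+1}=-(B_{m+1}^-)^{-1}B_m^+C_m.$$
Define a $\Lambda$-homomorphism $\alpha_w\colon L\to N$ by
$$\alpha_w(x_{e_m})=d_w(xC_m)\qquad(m\ge1),$$
and by zero on every other slot. By (4),
$$\alpha_w\kappa_{w_0}(x)=d_w(xB_1^-C_1)=-d_w(x),$$
$$\alpha_w\kappa_{w_m}(x)=d_w\big(x(B_m^+C_m+B_{m+1}^-C_{m+1})\big)=0\qquad(m\ge1).$$
Also $\alpha_w\kappa_u=0$ for every vertex $u$ off the ray.

It follows that $\alpha_0+\sum_{w\in W}\alpha_w$ vanishes on the image of every $\kappa_u$. (Different rays may meet, which does not affect this computation.) The sum therefore induces a homomorphism $\alpha\colon M_v\to N$.

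The rays avoid $U_0$, so none of their edges has its slot in $J_0$. Hence every $\alpha_w$ vanishes on the chosen lifts of $\Phi$, and $\beta\alpha$ fixes $\Phi$.

**Step 4: boundedness.** Every $G$-translate of a standard basis vector of $RG^q$ is an $H$-translate of a basis vector of a slot. By $(*)$, it suffices to bound $\alpha_0$ and each $\alpha_w$ on the basis vectors of the slots.

The map $\alpha_0$ is nonzero on only finitely many of them. The nonzero values of $\alpha_w$ on them have the form $d_w(y)$, where $y$ is a row of some $C_m\in\Gamma_j$. These rows have uniformly bounded norm. The map $d_w$ is bounded, being a homomorphism of finitely generated $\Lambda$-modules. Since $W$ is finite, $\alpha$ is bounded. ∎

## 5. Proof of Theorem A

Let $F$ be any resolution as in Section 2. Since $G$ is of type $FP(R)$ and $\operatorname{cd}_RG\le n+2$, the module $\ker\partial_{n+1}$ is finitely generated and projective. So, without changing degrees at most $n+1$, we may take $F_{n+2}=\ker\partial_{n+1}$ and $F_j=0$ for $j>n+2$.

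Write $\partial=\partial_{n+2}$ and $(-)^*=\operatorname{Hom}_{RG}(-,RG)$. We identify finitely generated projective modules with their double duals. Then
$$Z_n(F)=\operatorname{coker}\partial,\qquad D=\operatorname{coker}\big(\partial^*\colon F_{n+1}^*\to F_{n+2}^*\big).$$

There is a matrix $v$ as in Proposition 4.1 such that $D$ is a direct summand of the cokernel of $v\colon RG^q\to RG^p$, acting on columns. In case (a) this is the hypothesis, with $v'$ empty. In case (b), the surjection $RG^p\to\bigoplus E_j\to D$ has finitely generated kernel, because $D$ is finitely presented. Taking generators of this kernel as the columns of $v'$ gives $D=\operatorname{coker}v$.

The dual map $v^*$ is right multiplication by $v$ on rows. So $\operatorname{coker}v^*=M_v$, and this module is tame.

We claim that $Z_n(F)$ is a direct summand of $M_v\oplus F_{n+1}$. This is the usual comparison of transposes [AB], and we give the details. By projectivity, the inclusion $D\to\operatorname{coker}v$ and a retraction onto $D$ lift to maps
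$$a_0\colon F_{n+2}^*\to RG^p,\quad a_1\colon F_{n+1}^*\to RG^q,\quad b_0\colon RG^p\to F_{n+2}^*,\quad b_1\colon RG^q\to F_{n+1}^*$$
with $va_1=a_0\partial^*$ and $\partial^*b_1=b_0v$. Since $b_0a_0$ induces the identity of $D$, there is $\tau\colon F_{n+2}^*\to F_{n+1}^*$ with $\mathrm{id}-b_0a_0=\partial^*\tau$. Dualising gives
$$a_1^*v^*=\partial a_0^*,\qquad b_1^*\partial=v^*b_0^*,\qquad\mathrm{id}-a_0^*b_0^*=\tau^*\partial.$$
Thus $a_1^*$ and $b_1^*$ induce maps $\bar a\colon M_v\to Z_n(F)$ and $\bar b\colon Z_n(F)\to M_v$.

The endomorphism $\theta=\mathrm{id}-a_1^*b_1^*-\partial\tau^*$ of $F_{n+1}$ satisfies
$$\theta\partial=\partial\,(\mathrm{id}-a_0^*b_0^*-\tau^*\partial)=0.$$
It therefore induces $\bar\theta\colon Z_n(F)\to F_{n+1}$, and
$$\mathrm{id}_{Z_n(F)}=\bar a\,\bar b+\partial_{n+1}\bar\theta.$$
This proves the claim.

By Lemma 3.1, $Z_n(F)$ is tame. Proposition 3.2 gives (1), and hence the inequality of filling functions. It also shows that $H$ is of type $FP_{n+2}(R)$. Since $\operatorname{cd}_RH\le n+2$, the group $H$ is of type $FP(R)$. ∎

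## 6. Applications

### Proof of Corollary B

In cases 1–3 there is a resolution of $\mathbb Z$ of length $n+2$ by finitely generated projective $\mathbb ZG$-modules. In case 3 this holds because $X$ is homotopy equivalent to a graph of aspherical spaces with $\pi_1$-injective edge maps, and so is aspherical. Tensoring with $R$ shows that $G$ is of type $FP(R)$ with $\operatorname{cd}_RG\le n+2$.

**Case 1.** By right exactness of the tensor product, $D=R\otimes H^{n+2}(G;\mathbb ZG)=R_\chi$, where $\chi$ is the orientation character. This module is elementary, so (a) holds.

**Case 2.** The cellular cochain complex gives a finite presentation of $D$. It has a generator $x_\sigma$ for each orbit of $(n+2)$-cells and a relation for each orbit of $(n+1)$-cells. Each nontrivial relation can be written as $x_\sigma=0$ or as $x_\sigma=\pm x_\tau g$ with $g\in G$.

Whenever a relation of the second kind has $\sigma\ne\tau$, use it to eliminate $x_\sigma$. This preserves the form of the other relations. Eventually every relation involves a single generator. So $D$ is a direct sum of modules that are zero or of the form $RG/\sum_t(1\mp g_t)RG$. Hence (a) holds.

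**Case 3.** The module $D$ is generated by the classes of the duals of the top cells of $\widetilde X$. Any two top simplices of the universal cover $\widetilde M_j$ are joined by a chain of top simplices meeting in interior $(n+1)$-faces. Each such face is incident to exactly two top cells of $\widetilde X$. Thus all top simplices in a fixed lift of $M_j$ give the same class $x_j\in D$ up to sign.

It follows that $x_1,\dots,x_k$ generate $D$, and that $x_jg=\pm x_j$ for $g\in S_j=\pi_1M_j$. So $D$ is a quotient of a sum of elementary modules with groups $S_j$.

In the Bass–Serre tree, $S_j$ is the stabiliser of a vertex $y_j$, and the stabilisers of the edges at $y_j$ have infinite index in $S_j$. As $H$ is finitely generated, it preserves a subtree $\mathcal T$ with finite quotient.

Suppose the $S_j$-orbit of $Hg$ is finite. Then $H\cap gS_jg^{-1}$ has finite index in $gS_jg^{-1}$. It therefore fixes no edge at $gy_j$, and so it fixes no vertex other than $gy_j$. But it fixes the vertex of $\mathcal T$ nearest to $gy_j$. Hence $gy_j\in\mathcal T$.

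The $S_j$-orbits on $H\backslash G$ correspond bijectively to the $H$-orbits on $Gy_j$, and only finitely many of the latter lie in $\mathcal T$. So (b) holds.

**Case 4.** We may assume $D\ne0$. Let the row $x=(x_1,\dots,x_r)$ be an $R$-basis of $D$, and let $\{g_t\}$ be a finite generating set of $G$. Define $A_t\in GL_r(R)$ by $xg_t=xA_t^{-1}$. Since the norm is discrete, these data define an elementary module $E$.

The map $a\mapsto xa$ induces a surjection $E\to D$. The $R$-span of the $r$ standard generators of $E$ is invariant under all $g_t^{\pm1}$, so $\dim_RE\le r$. Thus $E\cong D$, and (a) holds.

**Case 5.** Let $\Pi$ have dimension $m$ and orientation character $\chi$. By Poincaré duality, $H^j(\Pi;RG)=0$ for $j\ne m$, and
$$H^m(\Pi;RG)\cong\mathbb Z_\chi\otimes_{\mathbb Z\Pi}RG,$$
naturally in the coefficients. The character $\chi$ is invariant under automorphisms of $\Pi$. So for $\gamma\in\Pi$ and $g\in G$,
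$$1\otimes g\gamma=\chi(g\gamma g^{-1})\otimes g=\chi(\gamma)\otimes g.$$
The Lyndon–Hochschild–Serre spectral sequence gives a natural isomorphism $D\cong H^{n+2-m}(G/\Pi;H^m(\Pi;RG))$. Hence $\Pi$ acts on the right of $D$ through $\chi$.

As $D$ is finitely generated, it is a quotient of a finite sum of copies of $R_\chi\otimes_{R\Pi}RG$. Every $\Pi$-orbit on $H\backslash G$ has size $[\Pi:\Pi\cap H]=\infty$. So (b) holds. ∎

### Proof of Corollary C

Take $R=\mathbb Q$ with the discrete norm. A group of type $FP_2(R)$ is hyperbolic if and only if its filling function $FV^2$ for the discrete norm is linear. One direction is due to Kielak and Kropholler [KK] and the other is in [BKV]. So the conclusion follows whenever Theorem A applies with $n=1$.

**Case 1.** The action on a contractible Rips complex shows that $G$ is of type $FP(\mathbb Q)$. Hence $\operatorname{cd}_{\mathbb Q}G$ is the largest $j$ with $H^j(G;\mathbb QG)\ne0$. Bestvina and Mess [BM] proved that $H^j(G;\mathbb QG)\cong\check H^{j-1}(\partial G;\mathbb Q)$ for $j\ge2$. Thus Corollary B(4) applies.

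**Case 2.** Intersect $H$ with the finite-index subgroup and apply Corollary B(2) or B(3).

**Case 3.** Let $\Pi$ be the surface subgroup. The group $G$ has a finite 3-dimensional classifying space, a surface bundle over a finite graph. If $[\Pi:\Pi\cap H]=\infty$, apply Corollary B(5).

Otherwise $H$ has finite index in $H\Pi$, which is the preimage of a finitely generated subgroup of the free group $G/\Pi$. By [FM, KL, Ha], an extension with kernel $\Pi$ and finitely generated free quotient $Q$ is hyperbolic if and only if the monodromy orbit map from $Q$ to the curve complex is a quasi-isometric embedding. This property passes to finitely generated subgroups of $Q$, since they are quasi-isometrically embedded in $Q$. Hence $H\Pi$ is hyperbolic, and so is $H$. ∎

## 7. Proof of Theorem D

We use the definition of $\delta^n$ in [BBFS]. A map from a compact $m$-manifold to the $m$-skeleton of a CW complex is *admissible* if the preimage of the open $m$-cells is a disjoint union of open balls, each mapped homeomorphically onto a cell. Its *volume* is the number of these balls.

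Let $X$ be the universal cover of a $K(G,1)$ with finite $(n+1)$-skeleton. Then $\delta_G^n(\ell)$ is the supremum, over admissible maps $S^n\to X$ of volume at most $\ell$, of the least volume of an admissible extension $B^{n+1}\to X$. Up to equivalence it does not depend on $X$.

For $n=2$ this function need not be equivalent to $FV_G^3$, so we use inequality (1) for individual cycles. We combine it with the standard Hurewicz argument; compare [BBFS, ABDY].

Choose a $K(H,1)$ and a $K(G,1)$ with finite $(n+1)$-skeleta. Using a mapping cylinder, arrange that the first is a subcomplex of the second. We obtain an $H$-equivariant inclusion $Y\subset X$ of universal covers. By Theorem A, (1) holds for the inclusion of their cellular chain complexes.

Let $f\colon S^n\to Y$ be admissible of volume at most $\ell$. Put $z=f_*[S^n]\in H_n(Y^{(n)})=Z_n(Y)$, so that $|z|\le\ell$. An admissible extension of $f$ in $X$ gives a cellular chain with boundary $z$ and norm at most its volume. Hence $\operatorname{Fill}_G(z)\le\delta_G^n(\ell)$. By (1),
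$$z=\partial\Big(\sum_{j=1}^m\varepsilon_je_j\Big),\qquad m\le C\delta_G^n(\ell)+C\ell,$$
where $\varepsilon_j=\pm1$ and the $e_j$ are $(n+1)$-cells of $Y$, possibly repeated.

Choose $m$ disjoint closed round balls in the interior of $B^{n+1}$. Map the $j$th ball by the characteristic map of $e_j$, with orientation $\varepsilon_j$, and map $\partial B^{n+1}$ by $f$. Let $\Omega$ be the complement of the interiors of the small balls. It is obtained from $\partial\Omega$ by attaching $m$ arcs and one $(n+1)$-cell.

Extend the map over the arcs into the connected complex $Y^{(n)}$. The obstruction to extending over the last cell is an element of $\pi_n(Y^{(n)})$ with Hurewicz image
$$\pm\Big(z-\sum_j\varepsilon_j\partial e_j\Big)=0.$$
The complex $Y^{(n)}$ is $(n-1)$-connected and $n\ge2$, so the Hurewicz map is injective and the obstruction vanishes.

The resulting extension $B^{n+1}\to Y$ sends $\Omega$ into $Y^{(n)}$. It is therefore admissible of volume $m$. Thus $\delta_H^n(\ell)\le C\delta_G^n(\ell)+C\ell$. ∎

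## 8. Proof of Proposition E

We use non-equivariant chain maps, in the spirit of the quasi-isometry arguments in [BKV, We].

Let $f\colon H\to G$ be a coarse embedding for word metrics. Let $G_\rho$ be the $\rho$-neighbourhood of $f(H)$. Choose $\pi\colon G\to H$ so that $f\pi(g)$ is a point of $f(H)$ nearest to $g$. For each $\rho$ and all finite sets $K\subset H$ and $K'\subset G$, the elements
$$f(h)^{-1}f(hk),\qquad\pi(g)^{-1}\pi(gk'),\qquad h^{-1}\pi(f(h)k')\tag{5}$$
range over finite sets as $h\in H$, $g\in G_\rho$, $k\in K$ and $k'\in K'$ vary. The first assertion uses the upper distance bound for $f$, and the other two use the lower bound.

Let $P$ and $F$ be resolutions as in Section 2, augmented by $R$ in degree $-1$. In both, choose set-theoretic sections $c$ of the boundary maps, defined on cycles. Put $i=p=\mathrm{id}$ and $s=0$ in degree $-1$. For basis vectors $e$ of the relevant free modules, define $R$-linear maps inductively by
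$$\begin{aligned}
i(he)&=f(h)\,c\big(f(h)^{-1}\,i\partial(he)\big),\\
p(ge)&=\pi(g)\,c\big(\pi(g)^{-1}\,p\partial(ge)\big),\\
s(he)&=h\,c\big(h^{-1}(he-pi(he)-s\partial(he))\big).
\end{aligned}$$
By induction, the arguments of $c$ are cycles. We obtain chain maps $i\colon P\to F$ and $p\colon F\to P$ through degree $n+1$, with $\mathrm{id}-pi=\partial s+s\partial$ through degree $n$.

We claim that in each of these degrees, and for each $\rho$, the sets
$$\{f(h)^{-1}i(he):h\in H\},\qquad\{\pi(g)^{-1}p(ge):g\in G_\rho\},\qquad\{h^{-1}s(he):h\in H\}$$
are finite. Induct on the degree, treating $i$, $p$, $s$ in that order. By (5) and the cases already proved, the argument of $c$ in each formula takes only finitely many values. This proves the claim.

By $(*)$, the maps $i$ and $s$ are bounded. For the same reason, $p$ is bounded on chains supported in any fixed $G_\rho$.

Since $\operatorname{cd}_RG\le n+1$, the module $Z_n(F)$ is projective. Let $\psi\colon Z_n(F)\to F_{n+1}$ be an $RG$-linear section of $\partial$; it is bounded. For basis vectors $e$ of $P_{n+1}$, the chains $\psi i\partial(he)=\psi\partial i(he)$ are $f(h)$-translates of finitely many chains. The cycles $\partial(he)$ span $Z_n(P)$ over $R$. So there is a single $\rho$ such that $\psi iz$ is supported in $G_\rho$ for every $z\in Z_n(P)$.

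Now $z=\partial(p\psi iz+sz)$. Therefore $\operatorname{Fill}_H(z)\le C\operatorname{Fill}_G(iz)+C|z|$, and also $|iz|\le C|z|$. The proposition follows. ∎

## 9. Limits of the results

In this section $R=\mathbb Z$ with its usual norm.

**Hypotheses (a) and (b) cannot simply be dropped.** Brady [Bra] constructed a hyperbolic group with a finite 3-dimensional classifying space and a finitely presented subgroup $H$ that is not of type $F_3$. This $H$ is not hyperbolic, so $FV_H^2$ is not linear [Ge1]. All conclusions of Theorem A fail for this pair with $n=1$.

**Corollary B fails for coarse embeddings.** As noted in [KP], a horosphere gives a coarse embedding of $\mathbb Z^{n+1}$ into the fundamental group $G$ of a closed hyperbolic $(n+2)$-manifold. The function $FV_G^{n+1}$ is linear [La], whereas boundaries of cubes give $FV_{\mathbb Z^{n+1}}^{n+1}(\ell)\succeq\ell^{(n+1)/n}$. By Corollary B(1), every *subgroup* of $G$ of type $FP_{n+1}$ has linear $FV^{n+1}$. So in this degree filling functions distinguish subgroups from coarsely embedded groups.

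**Undistortion fails for aspherical manifolds of dimension $n+3$.** Let $\mathcal H=\langle a,b\rangle$ be the integral Heisenberg group, and let $c=[a,b]$. Put $G=\mathcal H\times\mathbb Z^n$ and $H=\langle c\rangle\times\mathbb Z^n$, with product classifying spaces in which $a,b,c$ are edges.

Let $\lambda$ and $\gamma$ be the 1-chains of the paths $c^{k^2}$ and $[a^k,b^k]$. Choose a 2-chain $\omega_k$ with $\partial\omega_k=\lambda-\gamma$. For the cube $Q=[0,m]^n$, put
$$z=\partial(\lambda\times Q)=\partial(\gamma\times Q-\omega_k\times\partial Q).$$
Fillings in $\mathbb R^{n+1}$ are unique, so $\operatorname{Fill}_H(z)=k^2m^n$. On the other hand,
$$\operatorname{Fill}_G(z)+|z|\le(4k+2)m^n+O_k(m^{n-1}).$$
Letting $m\to\infty$ in (1) would give $k^2\le C(4k+2)$ for all $k$, which is false.

I do not know whether the weaker conclusion $FV_H^{n+1}\preceq FV_G^{n+1}$ can fail for Poincaré duality groups of dimension $n+3$. It does fail in dimension $n+4$ for $n=1$, as the 3-dimensional Heisenberg group inside the 5-dimensional one shows; see [HM].
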